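# A short proof of the Lund–Sheffer–de Zeeuw bound on bisector energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ points in the plane, with at most $M$ on any line or circle, have bisector energy $O(M^{2/5}n^{12/5}\log n+Mn^2)$. This is the theorem of Lund, Sheffer and de Zeeuw, with $\log n$ in place of $n^\varepsilon$. Like them, we quote the Guth–Katz bound on distance quadruples. Everything else is proved from scratch, using one identity in complex numbers, one random sample of planes, and the pigeonhole principle.

## 1. Introduction

The *bisector energy* $\mathcal E(P)$ of a finite set $P\subset\mathbb R^2$ is the number of quadruples $(a,b,c,d)\in P^4$, with $a\ne b$ and $c\ne d$, such that $ab$ and $cd$ have the same perpendicular bisector.

**Theorem.** *Let $P$ be a set of $n\ge2$ points in the plane, with at most $M$ on any line or circle. Then, with an absolute implied constant,*
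$$\mathcal E(P)=O\big(M^{2/5}n^{12/5}\log n+Mn^2\big).$$

This implies, for all $M$ and all $\varepsilon>0$, the main theorem of Lund, Sheffer and de Zeeuw [9, Theorem 2.1]:
$$\mathcal E(P)=O_\varepsilon\big(M^{2/5}n^{12/5+\varepsilon}+Mn^2\big).\tag{1}$$

For $\delta>0$, let $m_\delta$ be the number of ordered pairs of points of $P$ at distance $\delta$. The only result we quote is the estimate of Guth and Katz [6, Proposition 2.2], valid for every set of $n\ge 2$ points in the plane:
$$\sum_\delta m_\delta^2=O(n^3\log n).\tag{2}$$
As in [9], it enters only in the final summation. For bounded $M$ it is not needed.

### Previous work

The proof in [9] attaches an algebraic surface in $\mathbb R^4$ to each pair of points, sorts the surfaces by $\delta$, and studies their intersections by a case analysis. It then proves a refinement of the point–variety incidence theorem of Fox, Pach, Sheffer, Suk and Zahl [5]. That step uses polynomial partitioning on varieties, bounds on the numbers of connected and irreducible components, and a double induction. I know of no other published proof of (1) for all $M$.

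Lund and Petridis [8] used Beck's theorem and (2) to prove $\mathcal E(P)=O(n^{5/2}\log^{1/2}n+Mn^2)$. This implies (1) for $M\ge n^{1/4}$, but it does not reach the exponent $12/5$ for small $M$. Murphy, Petridis, Pham, Rudnev and Stevens [10, 11] showed that the Blaschke–Grünwald kinematic map turns bisector energy into point–plane incidences in projective space. They then apply Rudnev's incidence theorem, which together with (2) again gives the exponent $5/2$.

### What is new

The contribution is a short and complete proof of (1). We keep the sorting by $\delta$ from [9] and replace the two long steps.

* **Geometry.** We write the kinematic map of [10, 11] in affine coordinates in which mirror symmetry gives the equation $x+yt'=x'+y't$. The two facts we need then take a few lines each. No surfaces, case analysis or Clifford algebras are involved.
* **Counting.** We find a single point of small degree by looking at a single cell of a random arrangement of planes. This replaces the incidence theorem and all its algebraic geometry. There is no recursion or sum over cells, and points on cell boundaries need no separate treatment.

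The sampling argument is the classical one of Clarkson [2] and Haussler and Welzl [7], brought to incidence geometry in [3]. The exponent $7/5$ in (5) below is also familiar from point–plane incidences [1, 4]. No result of these papers is assumed.

## 2. Mirror images lie on a plane

Identify $\mathbb R^2$ with $\mathbb C$, and rotate $P$ so that no two of its points lie on a horizontal line. Fix $\delta>0$.

If $a,c\in P$ and $|c-a|=\delta$, then $(c-a)/\delta$ is a unit complex number other than $-1$. Hence there is a unique $(x,y,t)\in\mathbb R^3$ with
$$c-a=\delta\,\frac{1+it}{1-it},\qquad a=\frac{x+iy}{1-it}.\tag{3}$$
Call $(x,y,t)$ the *code* of $(a,c)$, and let $X_\delta$ be the set of codes. The code determines the pair, so $|X_\delta|=m_\delta$.

For $p=(x,y,t)$ and $p'=(x',y',t')$ in $\mathbb R^3$, write $p\sim p'$ if
$$x+yt'=x'+y't.\tag{4}$$
This relation is symmetric. The set $h_p=\{p':p'\sim p\}$ is the plane $x'=x+yt'-ty'$. Its coefficients determine $p$, so distinct points give distinct planes.

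**Lemma 1.**

(a) *Let $(a,c)$ and $(b,d)$ have codes $p,p'\in X_\delta$. If a reflection in a line takes $a$ to $b$ and $c$ to $d$, then $p\sim p'$.*

(b) *Every line in $\mathbb R^3$ contains at most $M$ points of $X_\delta$.*

*Proof.* (a) Put $u=1-it$ and $v=1-it'$. The linear part of the reflection has the form $w\mapsto\lambda\bar w$. It takes $c-a=\delta\bar u/u$ to $d-b=\delta\bar v/v$, so $\lambda=\overline{uv}/(uv)$. The reflection swaps $a$ and $b$, so $\lambda\,\overline{(a-b)}=-(a-b)$. Thus $(a-b)uv$ has real part zero, that is,
$$\operatorname{Re}(au\cdot v)=\operatorname{Re}(bv\cdot u).$$
Since $au=x+iy$ and $bv=x'+iy'$, this is (4).

(b) Along a line, $x,y,t$ are affine functions of a real parameter. By (3), $a$ is either a Möbius function of that parameter or a constant. In the first case, distinct codes on the line give distinct points $a\in P$, all on one line or circle. In the second case, they give distinct points $c\in P$ on the circle of radius $\delta$ about $a$. ∎

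## 3. One cell of a random arrangement

**Lemma 2.** *Let $X$ be a set of $m$ points and $H$ a set of $m$ planes in $\mathbb R^3$, and let $s$ be an integer with $2\le s\le m$. Then there is a set $Y\subseteq X$ of size $s$ such that only $O(m^{2/3}s^{1/3}\log m)$ planes of $H$ contain exactly one point of $Y$.*

*Proof.* Enclose $X$ in a cube. A *corner* is the unique common point of some three planes, taken from $H$ and the six face planes of the cube. A *cell* is the relative interior of the convex hull of at most four corners; it may have any dimension from $0$ to $3$. There are at most $N=(m+6)^{12}$ cells. A plane *cuts* a cell if it meets the cell without containing it. In that case the cell, being relatively open, has points strictly on both sides of the plane.

*Step 1. Given any $r\ge1$ planes of $H$, repetitions allowed, the cube is covered by at most $Ar^3$ cells that none of these planes cuts. Here $A$ is an absolute constant.*

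The $r$ planes divide the cube into convex polytopes. Cover each facet by the triangles joining one of its vertices to its edges. Then cover each polytope by the tetrahedra joining one of its vertices to the triangles on its boundary. Degenerate triangles and tetrahedra are allowed.

This gives one tetrahedron for each chain edge $\subset$ facet $\subset$ polytope. There are $O(r^3)$ chains. Indeed, each of the at most $r+6$ planes meets the others in $O(r)$ lines, so it contains $O(r^2)$ edges; each edge bounds at most two facets in that plane; and each facet bounds at most two polytopes.

Each tetrahedron is a union of at most $15$ cells, one for each nonempty set of its vertices. Each such cell lies in one closed polytope, so none of the $r$ planes cuts it.

*Step 2. The $r$ planes can be chosen so that every cell that none of them cuts is cut by at most $T=(m/r)\ln N$ planes of $H$.*

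Choose them independently and uniformly from $H$. If a cell is cut by more than $T$ planes of $H$, the probability that no chosen plane cuts it is less than $e^{-rT/m}=1/N$. Now take a union bound over the cells.

*Step 3. Pigeonhole.*

If $m<As$, then $|H|=O(m^{2/3}s^{1/3})$ and any $Y$ will do. Otherwise take $r=\lfloor(m/(As))^{1/3}\rfloor$ and choose the planes as in Step 2. One of the cells from Step 1 contains at least $m/(Ar^3)\ge s$ points of $X$. Let $Y$ consist of $s$ of them. Since $s\ge2$, a plane containing exactly one point of $Y$ cuts this cell. So $H$ has at most $T=O(m^{2/3}s^{1/3}\log m)$ such planes. ∎

## 4. Proof of the theorem

**A point of small degree.** Let $X$ be any nonempty subset of $X_\delta$, and put
$$m=|X|,\qquad k=\min_{p\in X}|X\cap h_p|.$$
We claim that
$$k=O\big((Mm)^{2/5}\log^{3/5}n+M\big).$$

We may assume $k\ge2M$. Let $H=\{h_q:q\in X\}$. Since $\sim$ is symmetric, each point of $X$ lies on at least $k$ planes of $H$. For the same reason, the number of planes of $H$ through two distinct points $p,p'\in X$ is $|X\cap h_p\cap h_{p'}|$. This is at most $M$ by Lemma 1(b), because $h_p\cap h_{p'}$ is a line or is empty.

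Put $s=\lfloor k/(2M)\rfloor+1$, so that $2\le s\le k\le m$, and take $Y$ from Lemma 2. Among the planes of $H$ through a given point of $Y$, at most $(s-1)M\le k/2$ contain another point of $Y$. So at least $sk/2$ planes contain exactly one point of $Y$, and therefore
$$sk=O(m^{2/3}s^{1/3}\log m).$$
Divide by $s^{1/3}$ and use $s>k/(2M)$ and $m\le n^2$. This gives $k^{5/3}=O\big((Mm)^{2/3}\log n\big)$, which proves the claim.

**Counting related pairs.** Let $I_\delta$ be the number of ordered pairs $(p,p')\in X_\delta^2$ with $p\sim p'$. Delete the points of $X_\delta$ one at a time, always choosing a point that attains the minimum $k$ in the remaining set. Each deletion removes at most $2k$ related ordered pairs. By the claim,
$$I_\delta=O\big(M^{2/5}m_\delta^{7/5}\log^{3/5}n+Mm_\delta\big).\tag{5}$$

**Summing over distances.** Let $(a,b,c,d)$ be counted by $\mathcal E(P)$. The reflection in the common bisector takes $a$ to $b$ and $c$ to $d$. If $a=c$, then $b=d$, and there are fewer than $n^2$ such quadruples. Otherwise $|c-a|=|d-b|=\delta$ for some $\delta>0$, and the codes of $(a,c)$ and $(b,d)$ are related by Lemma 1(a). Hence
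$$\mathcal E(P)\le n^2+\sum_\delta I_\delta .$$
We have $\sum_\delta m_\delta\le n^2$, so Hölder's inequality and (2) give
$$\sum_\delta m_\delta^{7/5}\le\Big(\sum_\delta m_\delta\Big)^{3/5}\Big(\sum_\delta m_\delta^2\Big)^{2/5}=O\big(n^{12/5}\log^{2/5}n\big).$$
Summing (5) over $\delta$ now yields $\mathcal E(P)=O(M^{2/5}n^{12/5}\log n+Mn^2)$. ∎

**Remark.** The circle of radius $\delta$ about a point of $P$ contains at most $M$ points of $P$, so $m_\delta\le Mn$. Using this in place of (2) gives
$$\mathcal E(P)=O\big(M^{4/5}n^{12/5}\log^{3/5}n+Mn^2\big).$$
So for bounded $M$, and more generally for $M=n^{o(1)}$, the proof of (1) is entirely elementary and quotes nothing.

## References

1. P. Brass and C. Knauer, On counting point-hyperplane incidences, *Comput. Geom.* 25 (2003), 13–20.
2. K. L. Clarkson, New applications of random sampling in computational geometry, *Discrete Comput. Geom.* 2 (1987), 195–222.
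3. K. L. Clarkson, H. Edelsbrunner, L. J. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, *Discrete Comput. Geom.* 5 (1990), 99–160.
4. H. Edelsbrunner, L. J. Guibas and M. Sharir, The complexity of many cells in arrangements of planes and related problems, *Discrete Comput. Geom.* 5 (1990), 197–216.
5. J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic version of Zarankiewicz's problem, *J. Eur. Math. Soc.* 19 (2017), 1785–1810.
6. L. Guth and N. H. Katz, On the Erdős distinct distances problem in the plane, *Ann. of Math.* 181 (2015), 155–190.
7. D. Haussler and E. Welzl, ε-nets and simplex range queries, *Discrete Comput. Geom.* 2 (1987), 127–151.
8. B. Lund and G. Petridis, Bisectors and pinned distances, *Discrete Comput. Geom.* 64 (2020); arXiv:1810.00765.
9. B. Lund, A. Sheffer and F. de Zeeuw, Bisector energy and few distinct distances, *Discrete Comput. Geom.* 56 (2016); arXiv:1411.6868.
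10. B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, On the pinned distances problem in positive characteristic, *J. London Math. Soc.* 105 (2022); arXiv:2003.00510.
11. B. Murphy, M. Rudnev and S. Stevens, Bisector energy and pinned distances in positive characteristic, arXiv:1908.04618.
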